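\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsthm,mathtools}

\numberwithin{equation}{section}

\def\bfp{{\mathbf p}}
\def\bfa{{\mathbf a}}
\def\bfb{{\mathbf b}}
\def\bs{\setminus}
\def\eps{\varepsilon}
\def\supp{\operatorname{sup}^{+}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\tp}{tp}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{theo}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{notat}{Notation}[section]

\title{Length of an infinite intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{length} of a well partial order (WPO) is the largest order type of its linear extensions. Delhomm\'e and Pouzet found the optimal bound on the length of an intersection of finitely many WPO's. We find the optimal bound for a WPO of infinite cardinality $\kappa$ that is the intersection of an \emph{arbitrary} family of WPO's, of lengths at most $\kappa\cdot q_i+r_i$, with $r_i<\kappa$. In the main case, that of fewer than $\cf\kappa$ orderings with infinitely many $q_i\geq2$, the least strict upper bound is
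\[
\kappa\cdot\Big(\bigotimes_{i\in F}q_i\Big)\cdot\omega^{\delta},
\]
where the finite set $F$ and the Milner--Rado pigeonhole number $\delta$ are given explicitly in terms of the $q_i$'s. We also obtain the optimal bound on the length of a WPO subset of an infinite product.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation of the result}

A poset $\bfp=(X,\leq)$ is a \emph{well partial order} (WPO) when it has neither an infinite descending chain nor an infinite antichain. Its linear extensions are then well orders, and de Jongh and Parikh~\cite{dJP} showed that one of them has the largest type. This type is the \emph{length} $\ell(\bfp)$. Extending results of Carruth~\cite{carruth}, they proved that the length of a direct sum and of a product of two WPO's are the natural sum $\oplus$ and the natural product $\otimes$ of the two lengths. For finite intersections, Delhomm\'e and Pouzet obtained the following answer to a question of Forster. Here $|\gamma|^+$ is the least cardinal, finite or not, that exceeds $\gamma$.

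\begin{theo}[{\cite[Theorem 1.1]{DP}}]\label{theo:DP}
Let $\alpha_1,\dots,\alpha_n$, $n\geq2$, be ordinals of the same infinite cardinality $\kappa$, and write $\alpha_i=\kappa\cdot q_i+r_i$ with $r_i<\kappa$. The lengths of the intersections of $n$ WPO's of lengths $\alpha_1,\dots,\alpha_n$ on a common set have
\[
\kappa\cdot(q_1\otimes\dots\otimes q_n)+|r_1+\dots+r_n|^+
\]
as their least strict upper bound. The same holds for intersections of well orders of these types.
\end{theo}

We remove the restriction to finitely many orderings. An infinite intersection of WPO's need not be a WPO, so the question is how long it can be when it is one. The answer is in general much larger than the supremum of the bounds for the finite subfamilies, and it is governed by the pigeonhole principle for ordinals of Milner and Rado~\cite{MR}.

Let $\lambda$ be an infinite cardinal. An ordinal $\delta>1$ is \emph{$\lambda$-indivisible} if it is not the union of $\lambda$ sets of order type less than $\delta$. These ordinals are the ordinal products $\mu_1\cdots\mu_n$, $n\geq1$, of cardinals $\mu_1\geq\dots\geq\mu_n$ of cofinality greater than $\lambda$ (Lemma~\ref{lem:indiv}). For $\beta\geq2$, let $M_\lambda(\beta)$ be the least $\lambda$-indivisible ordinal that is at least $\beta$.

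\begin{notat}\label{notat:Pi}
Let $\bar q=(q_i)_{i\in I}$ be a family of non-zero ordinals, infinitely many of which are at least $2$. For $\beta\geq2$, the cardinal $c(\beta):=|\{i:q_i\geq\beta\}|$ is a non-increasing function of $\beta$, so it takes finitely many values. Let $\lambda_1>\dots>\lambda_m$ be its infinite values, and let $\beta_j$ be the least $\beta\geq2$ with $c(\beta)<\lambda_j$. The set $F:=\{i:q_i\geq\beta_m\}$ is finite. Put
\[
\delta:=\max_{1\leq j\leq m}M_{\lambda_j}(\beta_j)
\qquad\text{and}\qquad
\Pi(\bar q):=\Big(\bigotimes_{i\in F}q_i\Big)\cdot\omega^\delta .
\]
\end{notat}

All powers in this paper are ordinal powers, and an empty product is $1$. For example, $\lambda$ copies of an ordinal $q\geq2$ give $\Pi(\bar q)=\omega^{M_\lambda(q+1)}$.

\begin{theo}\label{theo:main}
Let $(\alpha_i)_{i\in I}$, $|I|\geq2$, be a family of ordinals of the same infinite cardinality $\kappa$, and write $\alpha_i=\kappa\cdot q_i+r_i$ with $r_i<\kappa$. Consider the WPO's $(X,\leq)$ of cardinality $\kappa$ such that $\leq$ is the intersection of orderings $\leq_i$, $i\in I$, each $(X,\leq_i)$ being a WPO of length at most $\alpha_i$. The least strict upper bound of their lengths is:
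\begin{enumerate}
\item $\kappa^+$, if $|I|\geq\cf\kappa$;
\item $\displaystyle\kappa\cdot\bigotimes_{q_i\neq1}q_i+\sup_{E\subseteq I\text{ finite}}\Big|\sum_{i\in E}r_i\Big|^+$, if $|I|<\cf\kappa$ and $q_i=1$ for all but finitely many $i$;
\item $\kappa\cdot\Pi(\bar q)$, if $|I|<\cf\kappa$ and $q_i\geq2$ for infinitely many $i$.
\end{enumerate}
Linear orderings $\leq_i$ give the same bound. So do orderings, linear or not, of lengths exactly $\alpha_i$, provided that at least one WPO is an intersection of orderings of these lengths.
\end{theo}

The proviso holds whenever the $\alpha_i$'s take finitely many values, since one can then use a single well order for each value. Thus Theorem~\ref{theo:DP} is the case of a finite $I$; it is also one of the ingredients of our proof. The proviso cannot be dropped. An intersection of orderings of lengths $\omega+n$, $n<\omega$, has finite final segments of every size. It is therefore not a WPO, because in a WPO any union of final segments reduces to a finite subunion.

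The ordinal $\Pi(\bar q)$ has a meaning of its own, given by an infinite counterpart of the de Jongh--Parikh product formula. Products carry the coordinatewise ordering.

\begin{theo}\label{theo:product}
For $\bar q$ as in Notation~\ref{notat:Pi}, $\Pi(\bar q)$ is the least strict upper bound of the lengths of the WPO subsets of the products $\prod_{i\in I}\bfp_i$, where each $\bfp_i$ is a WPO of length at most $q_i$. The WPO subsets of the product of the ordinals $q_i$ already give this bound.
\end{theo}

Here are two consequences of Theorem~\ref{theo:main}. The first is immediate; for finite families it is in~\cite{DP}.

\begin{cor}
A WPO that is the intersection of fewer than $\cf\kappa$ orderings of length $\kappa$ has length $\kappa$. With $\cf\kappa$ such orderings, the lengths are unbounded in $\kappa^+$.
\end{cor}

\begin{cor}
The lengths considered in Theorem~\ref{theo:main} are bounded below $\kappa^+$ if and only if $|I|<\cf\kappa$ and there is an integer $n$ such that $\alpha_i<\kappa^n$ for all but finitely many $i$.
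\end{cor}

Indeed, this is clear in Cases (1) and (2). In Case (3) the condition on the $\alpha_i$'s means that $\beta_m<\kappa^\omega$. If it holds, then $\beta_m\leq\kappa^n$ for some $n\geq1$, and $\kappa^n$ is $\lambda_j$-indivisible for each $j$; so $\delta\leq\kappa^n$ and $\kappa\cdot\Pi(\bar q)<\kappa^+$. If it fails, then one of the finitely many cardinal factors of $M_{\lambda_m}(\beta_m)$ exceeds $\kappa$, so $\delta\geq\kappa^+$.

We know of no earlier extension of Theorem~\ref{theo:DP} to infinite families. The closest work is that of Lipparini~\cite{lipsum,lipprod}, who defined natural sums and products of $\omega$-sequences of ordinals as limits of the finite ones, and characterized them through orderings subject to finiteness conditions. His product differs from $\Pi$: on the constant sequence $\omega_1$ it is $\omega_1^\omega$, whereas $\Pi$ is $\omega_1^{\omega_1}$.

\subsection{Organisation of the paper}

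Section~\ref{section:prelim} collects what we need on WPO's, indivisible ordinals and ideals. Both theorems are proved in Section~\ref{section:proof}. There we cut the family into finitely many homogeneous layers and reduce the problem to a single layer (Section~\ref{section:reduction}). The lower bounds are in Section~\ref{section:minoration}. The upper bound for a layer, which is the main step, is in Section~\ref{section:majoration}. It rests on comparing ideals modulo sets of small length, with one scale of smallness for each cardinal factor of $\delta$.

\subsection{Countably many orderings of $\omega_1$}

When $\cf\kappa=\omega$, every infinite family falls under Case (1). The first setting in which Case (3) occurs is $\kappa=\omega_1$ and $I=\omega$. The $\omega$-indivisible ordinals up to $\omega_2$ are the $\omega_1^n$, $1\leq n<\omega$, and $\omega_2$ itself. Since $\omega^{\omega_1}=\omega_1$, Theorem~\ref{theo:main} gives the following values, where $n\geq1$ is a fixed integer.
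\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|ccccc}
\alpha_i\quad(i<\omega)&\omega_1&\omega_1+1&\omega_1\cdot2&\omega_1^{n+1}&\omega_1^{i+1}\\\hline
\text{supremum of the finite bounds}&\omega_1+1&\omega_1+\omega&\omega_1\cdot\omega&\omega_1^\omega&\omega_1^\omega\\
\text{bound for the whole family}&\omega_1+1&\omega_1+\omega&\omega_1^2&\omega_1^{\omega_1^n}&\omega_2
\end{array}
\]
The last two columns show that the supremum of the finite bounds does not determine the bound for the whole family.

\section{Preliminaries}\label{section:prelim}

\subsection{Ordinals and WPO. Notation and basic properties}

We work in ZFC. For the standard facts below, see~\cite{fraisse,dJP}.

\subsubsection{Ordinals}

Cardinals are initial ordinals. The product $\alpha\cdot\beta$ is the type of $\beta$ consecutive copies of $\alpha$. We write $\tp A$ for the type of a well ordered set $A$, and $\supp A$ for the least strict upper bound of a set $A$ of ordinals. For $\eps>0$, the \emph{quotient of $\alpha$ by $\eps$} is the ordinal $q$ with $\eps\cdot q\leq\alpha<\eps\cdot q+\eps$.

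Infinite cardinals are powers of $\omega$, and so are products of powers of $\omega$. The ordinals below a power of $\omega$ are closed under $\oplus$. The operation $\otimes$ is strictly increasing on non-zero ordinals, $b\cdot a\leq b\otimes a$, and $\omega^e\otimes\omega^d=\omega^{e\oplus d}$. If $\delta$ is an infinite power of $\omega$, then the ordinals below $\omega^\delta$ are closed under $\otimes$, and
\begin{equation}\label{eq:absorb}
b\otimes a<b\cdot\omega^\delta\qquad\text{whenever $b\geq1$ and $a<\omega^\delta$.}
\end{equation}
To check~\eqref{eq:absorb}, take $e$ and $d<\delta$ with $\omega^e\leq b<\omega^{e+1}$ and $a<\omega^d$. Write $e=\delta\cdot u+v$ with $v<\delta$. Then $(e+1)\oplus d=\delta\cdot u+((v+1)\oplus d)<e+\delta$, so $b\otimes a<\omega^{e+\delta}\leq b\cdot\omega^\delta$.

\subsubsection{Posets}

A map is \emph{increasing} if it preserves $\leq$. An \emph{extension} of a poset is a poset on the same set with a larger ordering. \emph{Initial} and \emph{final segments} are the downward and upward closed subsets. An \emph{ideal} is a non-empty up-directed initial segment. Subsets carry the induced ordering.

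\subsubsection{WPO}

A poset is a WPO if and only if every infinite sequence in it has terms $x_k\leq x_l$ with $k<l$. Subsets, extensions, increasing images, finite unions, finite products and finite intersections of WPO's are WPO's. In a WPO, every subset has finitely many minimal elements, inclusion is well founded on initial segments, and every initial segment is a finite union of ideals.

Let $\bfp=(X,\leq)$ be a WPO. Then $|\ell(\bfp)|=|X|$, and passing to a subset or to an extension does not increase the length. We shall use:
\begin{align}
\ell(\bfp)&=\supp_{x\in X}\ \ell(\{y\in X:y\not\geq x\}),\label{eq:induction}\\
\ell(A\cup B)&\leq\ell(A)\oplus\ell(B)&&\text{for $A,B\subseteq X$,}\label{eq:union}\\
\ell(A)+\ell(X\bs A)&\leq\ell(\bfp)&&\text{for an initial segment $A$,}\label{eq:cut}\\
\ell(\bfp\times\bfp')&=\ell(\bfp)\otimes\ell(\bfp')&&\text{for a WPO $\bfp'$.}\label{eq:prod}
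\end{align}
By~\eqref{eq:cut}, the length is strictly increasing on initial segments.

\begin{lem}\label{lem:card}
Let $\theta$ be an infinite cardinal. A WPO subset $S$ of a product of at most $\theta$ ordinals, each of cardinality at most $\theta$, has cardinality at most $\theta$.
\end{lem}

\begin{proof}
Otherwise, let $A$ be a minimal initial segment of $S$ with $|A|>\theta$. There are at most $\theta$ sets of the form $\{x\in A:x(i)<\xi\}$, and those that differ from $A$ have size at most $\theta$. Of any two distinct elements of $A$, one lies in such a set that omits the other. So the sets that differ from $A$ cover all of $A$ but at most one point, a contradiction.
\end{proof}

\subsection{Indivisible ordinals}

Let $\lambda$ be an infinite cardinal. The two lemmas of this subsection belong to the theory of Milner and Rado~\cite{MR}. We derive them from the \emph{Milner--Rado paradox} proved there: for an infinite cardinal $\kappa$, each ordinal less than $\kappa^+$ is a union of sets $A_n$, $n<\omega$, with $\tp A_n\leq\kappa^n$.

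\begin{lem}\label{lem:indiv}
An ordinal $\delta>1$ is $\lambda$-indivisible if and only if $\delta=\mu_1\cdots\mu_n$ for some cardinals $\mu_1\geq\dots\geq\mu_n$ of cofinality greater than $\lambda$. In particular, such a $\delta$ is a power of $\omega$ and $\cf\delta>\lambda$.
\end{lem}

\begin{proof}
A cardinal of cofinality greater than $\lambda$ is $\lambda$-indivisible. So is a product $\gamma\cdot\gamma'$ of two $\lambda$-indivisible ordinals: given a cover by $\lambda$ sets, choose for each copy of $\gamma$ a set that meets it in type $\gamma$, and apply the indivisibility of $\gamma'$ to these choices.

Conversely, let $\delta$ be $\lambda$-indivisible and $\kappa:=|\delta|$. Then $\delta$ is not a union of $\lambda$ sets of size less than $\kappa$, so $\cf\kappa>\lambda$. By the paradox, $\delta<\kappa^\omega$. Write $\delta=\kappa\cdot\delta'+r$ with $r<\kappa$. Indivisibility forces $r=0$, and $\delta<\kappa^\omega$ forces $\delta'<\delta$. A cover of $\delta'$ by sets of smaller type yields such a cover of $\delta$. Hence $\delta'$ is $1$ or is $\lambda$-indivisible, and we conclude by induction.
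\end{proof}

\begin{lem}\label{lem:cover}
For $\beta\geq2$, every ordinal $\gamma<M_\lambda(\beta)$ is a union of $\lambda$ sets of type less than $\beta$.
\end{lem}

\begin{proof}
This is trivial if $\gamma<\beta$. Otherwise $\gamma$ is not $\lambda$-indivisible, so it is a union of $\lambda$ sets of smaller type, to which induction applies.
\end{proof}

\subsection{$\lambda$-ideals}

Call an initial segment $N$ of a poset a \emph{$\lambda$-ideal} if every subset of $N$ of size at most $\lambda$ has an upper bound in $N$. Every $\lambda$-ideal is an ideal, and every principal initial segment is a $\lambda$-ideal. The next facts are elementary and we claim no novelty for them; they are in the spirit of the study of cofinal subsets of posets without infinite antichains, see~\cite{MP}.

\begin{lem}\label{lem:ideals}
The following hold in every WPO.
\begin{enumerate}
\item Each initial segment is a union of at most $\lambda$ many $\lambda$-ideals.
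\item If an ideal $J$ is the union of $\lambda$-ideals $N_t$, $t\in T$, with $|T|\leq\lambda$, then any two $\lambda$-ideals contained in $J$ are contained in a single $N_t$.
\item The $\lambda$-ideals form a WPO under inclusion.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If the initial segment $A$ is not a $\lambda$-ideal, take $Y\subseteq A$ of size at most $\lambda$ with no upper bound in $A$. Then $A$ is the union of the smaller initial segments $\{x\in A:x\not\geq y\}$, $y\in Y$. Conclude by induction.

(2) Suppose that $L_1,L_2\subseteq J$ are $\lambda$-ideals and that for each $t$ there is $x_t\in(L_1\cup L_2)\bs N_t$. For $k=1,2$, the $x_t$'s that lie in $L_k$ have an upper bound $y_k\in L_k$. An upper bound of $y_1,y_2$ in $J$ then belongs to no $N_t$, which is absurd.

(3) Suppose that $N_0,N_1,\dots$ are $\lambda$-ideals with $N_k\not\subseteq N_l$ whenever $k<l$. For each $k$, choose a point of $N_k\bs N_l$ for every $l>k$, and an upper bound $x_k\in N_k$ of these points. For $k<l$ we have $x_k\notin N_l$ and $x_l\in N_l$, so $x_k\not\leq x_l$. This is impossible in a WPO.
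\end{proof}

\section{Proof of Theorems~\ref{theo:main} and~\ref{theo:product}}\label{section:proof}

Let $\varphi_P^+$ be the least strict upper bound considered in Theorem~\ref{theo:main}, and $\varphi_L^+\leq\varphi_P^+$ its analogue for linear orderings. Let $\theta^+$ be the value claimed in (1), (2) or (3). Apart from its last sentence, which is treated in Section~\ref{section:exact}, Theorem~\ref{theo:main} says that
\[
\varphi_P^+\leq\theta^+\leq\varphi_L^+ .
\]

\subsection{Reduction to a single layer}\label{section:reduction}

\subsubsection{Layers}

Say that a family $(q_i)_{i\in H}$ is a \emph{$(\lambda,\beta)$-layer} if $|H|=\lambda$ is infinite, $2\leq q_i<\beta$ for all $i\in H$, and for each $\beta'<\beta$ there are $\lambda$ indices $i\in H$ with $q_i\geq\beta'$. In the setting of Notation~\ref{notat:Pi}, put $\beta_0:=2$ and
\[
I_0:=\{i:q_i=1\},\qquad I_j:=\{i:\beta_{j-1}\leq q_i<\beta_j\},\qquad
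\delta_j:=M_{\lambda_j}(\beta_j),\qquad b:=\bigotimes_{i\in F}q_i,
\]
where $1\leq j\leq m$. The sets $I_0,I_1,\dots,I_m,F$ partition $I$. The function $c$ equals $\lambda_j$ on $[\beta_{j-1},\beta_j)$, and $c(\beta_j)<\lambda_j$. Hence $(q_i)_{i\in I_j}$ is a $(\lambda_j,\beta_j)$-layer.

The next two propositions are proved in Sections~\ref{section:minoration} and~\ref{section:majoration}.

\begin{prop}\label{prop:minor}
If $(q_i)_{i\in H}$ is a $(\lambda,\beta)$-layer and $\gamma<M_\lambda(\beta)$, then $\prod_{i\in H}q_i$ has a WPO subset of length at least $\omega^\gamma$.
\end{prop}

\begin{prop}\label{prop:major}
Let $\lambda$ be an infinite cardinal, $\delta$ a $\lambda$-indivisible ordinal, and $(\bfp_i)_{i\in H}$ a non-empty family of at most $\lambda$ WPO's.
\begin{enumerate}
\item If $\ell(\bfp_i)<\delta$ for all $i$, then every WPO subset of $\prod_{i\in H}\bfp_i$ has length less than $\omega^\delta$.
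\item Let $\kappa$ be a cardinal with $\cf\kappa>\lambda$. If the $\bfp_i$'s have a common vertex set, $\ell(\bfp_i)<\kappa\cdot\delta$ for all $i$, and their intersection $\bfp$ is a WPO, then $\ell(\bfp)<\kappa\cdot\omega^\delta$.
\end{enumerate}
\end{prop}

\subsubsection{The reduction for products}

\begin{proof}[Proof of Theorem~\ref{theo:product}]
Let $S\subseteq\prod_{i\in I}\bfp_i$ be a WPO. For $1\leq j\leq m$, its projection $S_j$ to the coordinates in $I_j$ is a WPO, of length less than $\omega^{\delta_j}\leq\omega^\delta$ by Proposition~\ref{prop:major}(1). The coordinates in $I_0$ are constant on $S$, so $S$ embeds in $\prod_{i\in F}\bfp_i\times S_1\times\dots\times S_m$. By~\eqref{eq:prod}, $\ell(S)\leq b\otimes a$ for some $a<\omega^\delta$. By~\eqref{eq:absorb}, $\ell(S)<\Pi(\bar q)$.

Conversely, choose $j$ with $\delta_j=\delta$, and let $\gamma<\delta$. Proposition~\ref{prop:minor} gives a WPO $S_j\subseteq\prod_{i\in I_j}q_i$ of length at least $\omega^\gamma$. Setting the other coordinates to $0$, we embed $\prod_{i\in F}q_i\times S_j$ in $\prod_{i\in I}q_i$. Its length is at least $b\cdot\omega^\gamma$, and these ordinals have supremum $b\cdot\omega^\delta=\Pi(\bar q)$.
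\end{proof}

\subsubsection{The reduction for intersections}

The indices with $q_i=1$ belong to no layer. They are handled by the following lemma.

\begin{lem}\label{lem:one}
Let $0<|H|<\cf\kappa$, and let $\bfp_i=(X,\leq_i)$, $i\in H$, be WPO's of cardinality $\kappa$ with $\ell(\bfp_i)\leq\kappa+r_i$ and $r_i<\kappa$. If their intersection $\bfp=(X,\leq)$ is a WPO, then $\ell(\bfp)=\kappa+r$, where $|r|\leq|\sum_{i\in E}r_i|$ for some finite $E\subseteq H$.
\end{lem}

\begin{proof}
Let $X_i$ be minimal among the initial segments of $\bfp_i$ of cardinality $\kappa$, and let $T_i:=X\bs X_i$. By~\eqref{eq:cut} applied in $\bfp_i$, we have $|T_i|\leq|r_i|$. Each $T_i$ is a final segment of $\bfp$, and $T:=\bigcup_iT_i$ has finitely many minimal elements in $\bfp$. So $T=\bigcup_{i\in E}T_i$ for a finite $E$.

For $x\in X\bs T$,
\[
\{y\in X\bs T:y\not\geq x\}\subseteq\bigcup_{i\in H}\{y\in X_i:y\not\geq_ix\}.
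\]
Each set on the right has size less than $\kappa$ by minimality of $X_i$, and so does their union, because $|H|<\cf\kappa$. Computing lengths in $\bfp$, we get $\ell(X\bs T)\leq\kappa$ from~\eqref{eq:induction}. Hence $\kappa\leq\ell(\bfp)\leq\kappa\oplus\ell(T)=\kappa+\ell(T)$.
\end{proof}

\begin{prop}
$\varphi_P^+\leq\theta^+$.
\end{prop}

\begin{proof}
Let $\bfp$ be a WPO of cardinality $\kappa$ that is the intersection of WPO's $\bfp_i$ with $\ell(\bfp_i)\leq\alpha_i$. For non-empty $H\subseteq I$, the intersection $\bfp_H$ of the $\bfp_i$, $i\in H$, extends $\bfp$ and is thus a WPO. Below, $\bfp_{I_0}$ is omitted if $I_0=\{i:q_i=1\}$ is empty. Note that the strict inequality of Theorem~\ref{theo:DP} also holds, trivially, for $n=1$.

In Case (1), $\ell(\bfp)<\kappa^+$ by cardinality.

In Case (2), apply Theorem~\ref{theo:DP} to $\bfp_{I_0}$ and the finitely many $\bfp_i$ with $i\notin I_0$, using Lemma~\ref{lem:one} for the length of $\bfp_{I_0}$. If $\ell(\bfp_i)<\kappa\cdot q_i$ for some $i\notin I_0$, the natural product of the quotients is less than $\bigotimes_{i\notin I_0}q_i$, so $\ell(\bfp)<\kappa\cdot\bigotimes_{i\notin I_0}q_i$. Otherwise each of these $\bfp_i$ has a length with quotient $q_i$ and remainder at most $r_i$, and again $\ell(\bfp)<\theta^+$.

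In Case (3), for $1\leq j\leq m$ and $i\in I_j$ we have $\alpha_i<\kappa\cdot\beta_j\leq\kappa\cdot\delta_j$, and $\lambda_j<\cf\kappa$. By Proposition~\ref{prop:major}(2), the quotient $a_j$ of $\ell(\bfp_{I_j})$ by $\kappa$ is less than $\omega^\delta$. The quotient of $\ell(\bfp_{I_0})$ is $1$ by Lemma~\ref{lem:one}. Apply Theorem~\ref{theo:DP} to $\bfp_{I_0},\bfp_{I_1},\dots,\bfp_{I_m}$ and the $\bfp_i$, $i\in F$. With~\eqref{eq:absorb}, it yields
\[
\ell(\bfp)<\kappa\cdot(b\otimes a_1\otimes\dots\otimes a_m)+\kappa\leq\kappa\cdot b\cdot\omega^\delta .\qedhere
\]
\end{proof}

\subsection{Minoration}\label{section:minoration}

\subsubsection{Minoration for a layer}

We start from the familiar description of $\omega^\gamma$ by finite multisets (see~\cite{vialard} for their ordinal invariants), and then make the coordinates small.

\begin{proof}[Proof of Proposition~\ref{prop:minor}]
It suffices to find a WPO of length at least $\omega^\gamma$ in \emph{some} product of at most $\lambda$ ordinals less than $\beta$. Indeed, enumerate these ordinals in type at most $\lambda$. By the definition of a layer, we can assign to them, one after the other, distinct indices $i\in H$ with $q_i$ at least as large. The unused coordinates are set to $0$.

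Let $S$ be the set of sequences
\[
(1+\xi_1,\dots,1+\xi_k,0,0,\dots),\qquad k<\omega,\quad\gamma>\xi_1\geq\dots\geq\xi_k,
\]
ordered coordinatewise. By Higman's theorem~\cite{higman}, finite words over an ordinal form a WPO under domination by a subword. For non-increasing words this domination implies coordinatewise domination, so $S$ is a WPO. Sending the sequence above to $\omega^{\xi_1}+\dots+\omega^{\xi_k}$ is an increasing bijection onto $\omega^\gamma$. Hence $\ell(S)\geq\omega^\gamma$.

Since $1+\gamma<M_\lambda(\beta)$, Lemma~\ref{lem:cover} gives $1+\gamma=\bigcup_{t<\lambda}A_t$ with $\tp A_t<\beta$. The map $\xi\mapsto(\tp(A_t\cap\xi))_{t<\lambda}$ is strictly increasing, so it embeds $1+\gamma$ in $\prod_t(\tp A_t+1)$. Applying it to each coordinate, we embed $S$ in a product of $\lambda$ ordinals of the form $\tp A_t+1$.

If $\beta$ is a limit ordinal, we are done. Suppose that $\beta=\tau+1$, so that $\tau\geq2$. If $\tau$ is not $\lambda$-indivisible, then $M_\lambda(\tau)=M_\lambda(\beta)$. We may then choose the $A_t$'s of type less than $\tau$, and we are done again.

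Finally, let $\tau$ be $\lambda$-indivisible, so that $\cf\tau>\lambda$. View $S$ as a set of functions from $\lambda$ to $\tau+1$. For $x\in S$ and $t<\lambda$, put
\[
s(x):=\sup\{x(u):x(u)<\tau\}<\tau,\qquad
x'(t):=\min(x(t),s(x)),\qquad
x''(t):=\begin{cases}1&\text{if }x(t)=\tau,\\0&\text{otherwise.}\end{cases}
\]
The set $S'$ of pairs $(x',x'')$ lies in a product of $\lambda$ ordinals, each equal to $\tau$ or $2$. If $x\leq y$ and $s(x)\leq s(y)$, then $(x',x'')\leq(y',y'')$. So $S'$ is an increasing image of a subset of $S\times\tau$, and is a WPO.

Conversely, suppose $(x',x'')\leq(y',y'')$. Whenever $y(t)<\tau$, we have $x''(t)=0$, and so $x(t)=x'(t)\leq y'(t)=y(t)$. Thus $x\leq y$. It follows that $S$ is isomorphic to an extension of $S'$, and $\ell(S')\geq\ell(S)\geq\omega^\gamma$.
\end{proof}

\subsubsection{Minoration for intersections}

Call a family $(\bfb_i)_{i\in I}$ of well orders on a set of cardinality $\kappa$ \emph{suitable} if:
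\begin{itemize}
\item its intersection is a WPO;
\item the type of each $\bfb_i$ is either $\alpha_i$ or a multiple of $\kappa$ not exceeding $\alpha_i$;
\item all but finitely many of these types are multiples of $\kappa$.
\end{itemize}
Case (1) below is a variation on the classical sierpinskisation, and Case (3) adapts the mixing construction of~\cite{DP}.

\begin{prop}\label{prop:suitable}
For each $\eta<\theta^+$, some suitable family has an intersection of length at least $\eta$. In particular $\theta^+\leq\varphi_L^+$.
\end{prop}

\begin{proof}
\emph{Case (1).} We may assume that $|\eta|=\kappa$. Let $\nu:=\cf\kappa$, and choose $g:\eta\to\nu$ such that $\{x:g(x)\leq\xi\}$ has size less than $\kappa$ for each $\xi<\nu$. For $\xi<\nu$, order the set $\eta$ by comparing first $\max(g(x),\xi)$, and then $x$. Every proper initial segment of this well order has size less than $\kappa$, so its type is $\kappa$.

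Taking $\xi=0$, and then $\xi\geq g(x),g(y)$, we see that $x$ is below $y$ in all these orders if and only if $x\leq y$ and $g(x)\leq g(y)$. So their intersection embeds in $\eta\times\nu$, and is a WPO. The usual ordering of $\eta$ extends it, so its length is at least $\eta$. As $|I|\geq\nu$, we can index these orders by $I$, with repetitions.

\emph{Case (2).} Take a finite $E\subseteq I$ with at least two elements, containing every $i$ with $q_i\geq2$, and such that $\eta<\kappa\cdot\bigotimes_{i\in E}q_i+|\sum_{i\in E}r_i|^+$. Theorem~\ref{theo:DP} gives well orders of types $\alpha_i$, $i\in E$, whose intersection has length at least $\eta$. For all $i\notin E$, use one and the same well order of type $\kappa$. The whole intersection is a finite one, hence a WPO, and intersecting further has not decreased the length.

\emph{Case (3).} As $\Pi(\bar q)$ is a limit ordinal, Theorem~\ref{theo:product} gives a non-empty WPO $S\subseteq\prod_{i\in I}q_i$ with $\kappa\cdot\ell(S)\geq\eta$. By Lemma~\ref{lem:card}, $|S|\leq\kappa$. Choose $f:\kappa\to S$ all of whose fibres have size $\kappa$. Let $\bfb_i$ order the set $\kappa$ by comparing first $f(x)(i)$, and then $x$. Each non-empty set $\{x:f(x)(i)=\xi\}$ has type $\kappa$. So the type of $\bfb_i$ is a multiple of $\kappa$ not exceeding $\kappa\cdot q_i$.

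Let $\bfp$ be the intersection of the $\bfb_i$'s. If $x\leq y$ and $f(x)\leq f(y)$, then $x\leq_\bfp y$. Thus $\bfp$ is an increasing image of a subset of $\kappa\times S$, and is a WPO. Moreover $f$ is increasing on $\bfp$, and $\bfp$ induces the usual ordering on each fibre of $f$. Listing the fibres along a linear extension of $S$ of type $\ell(S)$ gives a linear extension of $\bfp$ of type $\kappa\cdot\ell(S)$.
\end{proof}

\subsubsection{Exact lengths}\label{section:exact}

Together with Proposition~\ref{prop:suitable} and the inequality $\varphi_P^+\leq\theta^+$, the next lemma proves the last sentence of Theorem~\ref{theo:main}.

\begin{lem}
Assume that some WPO is the intersection of WPO's of lengths exactly $\alpha_i$, $i\in I$. Then the intersection of any suitable family embeds in a WPO that is the intersection of well orders of types exactly $\alpha_i$.
\end{lem}

\begin{proof}
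Passing to linear extensions of largest type, we get well orders $\bfa_i$ of types $\alpha_i$ on a set $X$, whose intersection is a WPO. Let $(\bfb_i)$ be a suitable family on a set $Y$ disjoint from $X$. For the finitely many $i$ such that the type of $\bfb_i$ is not a multiple of $\kappa$, replace $\bfa_i$ by a well order of type $\kappa$. The intersection on $X$ is still a WPO, since it extends the intersection of the previous one with finitely many well orders.

Now, for each $i$, one of $\bfa_i,\bfb_i$ has type $\alpha_i$ and the other has a type $\kappa\cdot q\leq\alpha_i$. For each $\xi<\kappa\cdot q$, insert the $\xi$-th element of the latter immediately after the $\xi$-th element of the former. Since $2\cdot\kappa=\kappa$, this yields a well order of type $\alpha_i$ on $X\cup Y$ that induces $\bfa_i$ and $\bfb_i$. The intersection of these well orders is a WPO on $X$ and on $Y$, hence on $X\cup Y$.
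\end{proof}

\subsection{Majoration}\label{section:majoration}

It remains to prove Proposition~\ref{prop:major}. Fix an infinite cardinal $\lambda$, WPO's $\bfp_i$, $i\in H$, with $|H|\leq\lambda$, and a WPO subset $S$ of $\prod_{i\in H}\bfp_i$. Ideals and $\lambda$-ideals are those of $S$.

\subsubsection{Comparing ideals at a given scale}

For a $\lambda$-ideal $N$, let $N[i]$ be the initial segment of $\bfp_i$ generated by $\{x(i):x\in N\}$. For $x\in S$,
\begin{equation}\label{eq:box}
x\in N\iff x(i)\in N[i]\text{ for every }i\in H.
\end{equation}
Indeed, if for each $i$ there is $y_i\in N$ with $x(i)\leq y_i(i)$, then an upper bound of the $y_i$'s in $N$ lies above $x$.

\begin{notat}
Let $\eps\geq1$ be a power of $\omega$. For subsets $A,B$ of some $\bfp_i$, write $A\subseteq_\eps B$ if $\ell(A\bs B)<\eps$. For ideals $J,K$, write $J\preceq_\eps K$ if for every $\lambda$-ideal $N\subseteq J$ there is a $\lambda$-ideal $L\subseteq K$ such that $N[i]\subseteq_\eps L[i]$ for all $i$. By recursion on inclusion, define
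\[
\rho_\eps(J):=\supp\{\rho_\eps(K):K\subseteq J\text{ an ideal},\ J\not\preceq_\eps K\}.
\]
\end{notat}

Both relations are implied by inclusion, and they are transitive by~\eqref{eq:union}. In particular, if $K\subseteq J_1\subseteq J_2$ and $J_1\not\preceq_\eps K$, then $J_2\not\preceq_\eps K$. So $\rho_\eps$ is increasing.

\subsubsection{Changing the scale}

In this subsection $\eps$ is a power of $\omega$, $\mu$ is a cardinal with $\cf\mu>\lambda$, and $\eps':=\eps\cdot\mu$. The key point is that fewer than $\mu$ tests distinguish, at scale $\eps$, the ideals that fill a given ideal at scale $\eps'$.

\begin{lem}\label{lem:tests}
For each ideal $J$ there is a set $Z$ of $\lambda$-ideals, with $|Z|<\mu$, that has the following property. Let $K\subseteq K_1\subseteq J$ be ideals with $J\preceq_{\eps'}K$. If every member of $Z$ contained in $K_1$ is contained in $K$, then $K_1\preceq_\eps K$.
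\end{lem}

\begin{proof}
By Lemma~\ref{lem:ideals}(1), $J$ is a union of $\lambda$-ideals $N_t$, $t\in T$, with $|T|\leq\lambda$. Fix $t$ and $i$. The initial segments $A$ of $\bfp_i$ with $N_t[i]\subseteq_{\eps'}A$ form a non-empty family, closed under finite intersections by~\eqref{eq:union}. By well-foundedness it has a least member $A_{t,i}$. Put
\[
R_{t,i}:=N_t[i]\bs A_{t,i},\qquad\text{so that}\qquad\ell(R_{t,i})<\eps\cdot\mu .
\]

For a $\lambda$-ideal $N\subseteq N_t$, let $v_t(N)$ be the family, indexed by $i\in H$, of the quotients of $\ell(N[i]\cap R_{t,i})$ by $\eps$. The map $v_t$ is increasing, so its range $V_t$ is a WPO by Lemma~\ref{lem:ideals}(3). The $i$-th coordinate of $v_t$ is bounded by the quotient of $\ell(R_{t,i})$, which is less than $\mu$. Since $\cf\mu>\lambda$, Lemma~\ref{lem:card} gives $|V_t|<\mu$.

Each fibre of $v_t$ has finitely many minimal members, again by Lemma~\ref{lem:ideals}(3). Let $Z$ consist of the minimal members of all the fibres of all the maps $v_t$. Then $|Z|<\mu$, because $|T|<\cf\mu$.

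Let $K$ and $K_1$ satisfy the hypotheses, and let $N\subseteq K_1$ be a $\lambda$-ideal. By Lemma~\ref{lem:ideals}(2), $N\subseteq N_t$ for some $t$. Choose $N'\in Z$ with $N'\subseteq N$ and $v_t(N')=v_t(N)$. As $N'\subseteq K_1$, we have $N'\subseteq K$. As $J\preceq_{\eps'}K$, there is a $\lambda$-ideal $L'\subseteq K$ with $N_t[i]\subseteq_{\eps'}L'[i]$, and hence $A_{t,i}\subseteq L'[i]$, for all $i$. By Lemma~\ref{lem:ideals}(1,2) applied to $K$, some $\lambda$-ideal $L\subseteq K$ contains both $N'$ and $L'$.

Fix $i$, and put $B:=N[i]\cap R_{t,i}$ and $B':=N'[i]\cap R_{t,i}$. Since $L[i]$ contains $A_{t,i}$ and $N'[i]$,
\[
N[i]\bs L[i]\subseteq B\bs B'.
\]
Now $B'$ is an initial segment of $B$, and $\ell(B')$ and $\ell(B)$ have the same quotient by $\eps$. So~\eqref{eq:cut} gives $\ell(B\bs B')<\eps$. Thus $N[i]\subseteq_\eps L[i]$ for all $i$, as required.
\end{proof}

\begin{lem}\label{lem:scale}
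For every ideal $J$, $\ \rho_\eps(J)<\mu\cdot(\rho_{\eps'}(J)+1)$.
\end{lem}

\begin{proof}
Define by recursion
\[
\sigma(J):=\supp\{\sigma(K):K\subseteq J\text{ an ideal},\ J\preceq_{\eps'}K,\ J\not\preceq_\eps K\}.
\]
We first show that $\sigma(J)<\mu$. Take $Z$ for $J$ as in Lemma~\ref{lem:tests}; it is a WPO under inclusion. Let $\mathcal K$ be the set of ideals $K\subseteq J$ with $J\preceq_{\eps'}K$. For $K\in\mathcal K$, the set $Z(K):=\{N\in Z:N\subseteq K\}$ is an initial segment of $Z$.

Let $K_1\in\mathcal K$, and let $K$ occur in the definition of $\sigma(K_1)$. Then $K\in\mathcal K$ by transitivity, and $Z(K)\subsetneq Z(K_1)$ by Lemma~\ref{lem:tests}. So $\ell(Z(K))<\ell(Z(K_1))$. By induction, $\sigma(K_1)\leq\ell(Z(K_1))$ for all $K_1\in\mathcal K$. In particular $\sigma(J)\leq\ell(Z)<\mu$.

Now let $K\subseteq J$ be any ideals with $J\not\preceq_\eps K$. If $J\not\preceq_{\eps'}K$, then $\rho_{\eps'}(K)<\rho_{\eps'}(J)$. Otherwise $\rho_{\eps'}(K)\leq\rho_{\eps'}(J)$ and $\sigma(K)<\sigma(J)$. Since $\sigma(K)<\mu$, in both cases
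\[
\mu\cdot\rho_{\eps'}(K)+\sigma(K)<\mu\cdot\rho_{\eps'}(J)+\sigma(J).
\]
By induction, $\rho_\eps(J)\leq\mu\cdot\rho_{\eps'}(J)+\sigma(J)$, which proves the lemma.
\end{proof}

\begin{cor}\label{cor:rank}
Let $\eps$ be a power of $\omega$ and let $\delta$ be $\lambda$-indivisible. If $\ell(\bfp_i)<\eps\cdot\delta$ for all $i$, then $\rho_\eps(J)<\delta$ for every ideal $J$.
\end{cor}

\begin{proof}
Write $\delta=\mu_1\cdots\mu_n$ as in Lemma~\ref{lem:indiv}, and put $\eps_k:=\eps\cdot\mu_1\cdots\mu_k$ for $0\leq k\leq n$. Any two ideals are related by $\preceq_{\eps_n}$, so $\rho_{\eps_n}=0$. By downward induction on $k$, Lemma~\ref{lem:scale} gives $\rho_{\eps_k}(J)<\mu_{k+1}\cdots\mu_n$. Take $k=0$.
\end{proof}

\subsubsection{From ranks to lengths}

For $\eps=1$, the next lemma is a form of the known exponential bound on the length in terms of the rank of the poset of ideals; compare~\cite{GL}.

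\begin{lem}\label{lem:exp}
Let $\eps$ be a power of $\omega$ such that, for all ideals $J$ and $K$,
\begin{equation}\label{eq:small}
J\preceq_\eps K\ \Longrightarrow\ \ell(J\bs K)<\eps .
\end{equation}
Then $\ell(J)<\eps\cdot\omega^{\rho_\eps(J)+1}$ for every ideal $J$.
\end{lem}

\begin{proof}
We argue by induction on $J$. Put $\rho:=\rho_\eps(J)$, and let $J_0$ be a minimal ideal contained in $J$ with $J\preceq_\eps J_0$. Every ideal $K\subsetneq J_0$ satisfies $\rho_\eps(K)<\rho$, so $\ell(K)<\eps\cdot\omega^\rho$ by induction. For $x\in J_0$, the set $\{y\in J_0:y\not\geq x\}$ is a finite union of such ideals. As $\eps\cdot\omega^\rho$ is a power of $\omega$, this set has length less than $\eps\cdot\omega^\rho$ by~\eqref{eq:union}. So $\ell(J_0)\leq\eps\cdot\omega^\rho$ by~\eqref{eq:induction}. Finally, by~\eqref{eq:union} and~\eqref{eq:small},
\[
\ell(J)\leq\ell(J_0)\oplus\ell(J\bs J_0)<\eps\cdot\omega^{\rho+1}.\qedhere
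\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:major}]
For (1), let $S$ be the given subset and $\eps:=1$. For (2), let $S$ be the diagonal of $\prod_{i\in H}\bfp_i$, which we identify with $\bfp$, and let $\eps:=\kappa$. In both cases $\ell(\bfp_i)<\eps\cdot\delta$ for all $i$.

Let us check~\eqref{eq:small}. Suppose that $J\preceq_\eps K$. Write $J$ as a union of at most $\lambda$ many $\lambda$-ideals $N_t$, and choose $\lambda$-ideals $L_t\subseteq K$ with $N_t[i]\subseteq_\eps L_t[i]$ for all $i$. In (1), this means $N_t[i]\subseteq L_t[i]$. So $N_t\subseteq L_t$ by~\eqref{eq:box}, and $J\bs K$ is empty. In (2), \eqref{eq:box} gives
\[
J\bs K\subseteq\bigcup_{t,i}\big(N_t[i]\bs L_t[i]\big).
\]
This is a union of at most $\lambda<\cf\kappa$ sets of size less than $\kappa$, so $\ell(J\bs K)<\kappa$.

Since $\delta$ is a limit ordinal, Corollary~\ref{cor:rank} and Lemma~\ref{lem:exp} show that every ideal has length less than $\eps\cdot\omega^\delta$. This ordinal is a power of $\omega$, and $S$ is a finite union of ideals. Hence $\ell(S)<\eps\cdot\omega^\delta$.
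\end{proof}

\end{document}
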